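# Where the Pieces Land: The Endpoint of Winding Tachyon Condensation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the decay of a thin antiperiodic neck of a Riemann surface in type II string theory, from the first growth of the winding tachyon to the final geometry. The small parameters are the radius of the neck and the curvature of the surface, both in string units. In the T-dual frame the neck breaks semiclassically, leaving two massive vacua and two walls on which (2,2) supersymmetry is restored. Each wall is an $SL(2,\mathbb R)/U(1)$ cigar whose level grows slowly from small to large values. The cigar is stable throughout, so no remnant forms, and the flow joins a known Ricci flow on the normalization of the pinched surface. This fixes the topology, complex structure and area of the final state. With a null dilaton gradient the flow is a classical string solution, in which the transition takes a finite time.

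## 1. Introduction and Setup

A theory of quantum gravity should say whether space can tear, and what is left when it does. String theory answers this question for supersymmetric flops and conifolds [2]. Without supersymmetry, the basic example is due to Adams, Liu, McGreevy, Saltman and Silverstein [1]. They argued that a winding tachyon cuts a thin neck of a Riemann surface, removing a handle or splitting the surface in two. This picture underlies later work on black holes and cosmological singularities [3].

The evidence in [1] was the mass gap of the supersymmetric sine-Gordon model in the middle of the neck, together with a linear sigma model. The caps were inferred from the gap, and the linear model starts from a neck with string-scale features and extra vacua. Two alternatives were left open: the flow might stop at a string-scale remnant, or the process might take infinitely long.

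Bergman and Hirano [4] later identified a winding condensate on a straight cylinder of critical radius with the cigar, and speculated that a rolling tachyon would give two receding cigars. Linear models of cigar type have described twisted circles, and a static version of the pinch [5]. A recent treatment of three-dimensional necks assumes the decoupling of the two sides [6]. We know of no derivation that starts from a smooth neck and stays under control until a smooth capped surface is reached. We give one here.

Set $\alpha'=1$. Let $\Sigma$ be a hyperbolic surface of genus $h\ge2$ and curvature radius $\ell$. Suppose it has a closed geodesic of length $2\pi R_0$ around which the fermions are antiperiodic, with

$$\ell^{-1}\ll R_0\ll1 .\tag{1.1}$$

Let $\Sigma'$ be the closed surface obtained by pinching this geodesic to a node and separating the two branches. We keep $\Sigma'$ and its two marked points fixed as $\ell$ becomes large. We measure the world-sheet length scale by $L\propto e^{2\tau}$, with $\tau=0$ when the tachyon becomes nonlinear. For the tachyon profiles specified in §1.1 we find the following.

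1. The neck breaks and leaves exactly two massive vacua. Tunneling between these and the rest of the surface is suppressed by $\exp(-e^{2\tau}/2\pi R_0^2)$.

2. Each loose end is closed by the supersymmetric cigar, at level
$$k\simeq 4\tau^2/\ell^2\qquad (R_0\ell+\log\ell\ll\tau\ll\ell^2).\tag{1.2}$$

3. For $\tau\gg\ell$ the remaining theory is a weakly curved sigma model on $\Sigma'$. A component of genus $h_a$ carrying $n_a$ caps has area
$$A_a\simeq2\pi(2h_a-2+n_a)\,\ell^2+8\pi(h_a-1)\,\tau ,\tag{1.3}$$
and tends to the constant curvature metric in its conformal class.

4. This history is a solution of classical string theory, with $\tau$ proportional to light-cone time.

The derivation uses semiclassical and conformal perturbation theory, each with an explicit small parameter. It is not a construction of the field theory in the mathematical sense. We take from the literature the duality between the cigar and $\mathcal N=2$ Liouville theory [7], the spectrum of the cigar [8], theorems on Ricci flow [9,11], and the light-cone embedding of RG flows [12,13].

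### 1.1 Setup and Plan

Near the geodesic the metric is $dr^2+R^2d\theta^2$, with $R=R_0\cosh(r/\ell)$. We T-dualize $\theta$ to $y\simeq y+2\pi$ [14] and introduce $x=\int_0^rR\,dr$. The area element of $\Sigma$ is then $dx\,d\theta$, and the dual metric is

$$d\tilde s^2=\frac{dx^2+dy^2}{R^2},\qquad R^2=R_0^2+\frac{x^2}{\ell^2}.\tag{1.4}$$

The collar extends to $|x|\sim\ell^2$. As in [1], the winding tachyon is a (1,1) superpotential,

$$W=\frac{\mu}{R_0^2}\,T(x)\cos y ,\tag{1.5}$$

with $T$ smooth, even and positive, and $T(0)=1$. We write $\beta=-T'/T$ and consider two kinds of profile.

- **Profile A** is any wave packet with $\beta'(0)>0$, with $0<\beta\le1$ for $x>0$, and with $\beta=1$ for $x\ge1$. It is allowed throughout the range (1.1).
- **Profile B** is the lowest mode of the dual Laplacian, $R^2(T-T'')=ET$. For this profile we also require $R_0\ll\ell^{-2/3}$.

Appendix A shows that profile B has $E\simeq R_0^2$ and $\beta'(0)>0$, and that for $x>0$

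$$\beta>0,\qquad 0<1-\beta\le E/R^2 .\tag{1.6}$$

Both profiles therefore approach $e^{-|x|}$ away from the waist. With $Y=x+iy$, the superpotential becomes $\mathrm{Re}\,e^{-Y}$ on the right and $\mathrm{Re}\,e^{Y}$ on the left. These preserve (2,2) supersymmetry. No nonzero holomorphic function on the cylinder decays at both ends, so this supersymmetry must be broken somewhere. The point of the setup is that it is broken only where the dual circle is large and the theory is weakly coupled.

In §2 we follow the RG flow from beginning to end. In §3 we turn it into a time-dependent solution. In §4 we examine the massive vacua and the charges, and in §5 we discuss what remains open. The appendices contain three supporting estimates.

## 2. Renormalization Group Structure

### 2.1 The linear regime

The Gauss curvature of (1.4) is $(R_0^2-x^2/\ell^2)/(\ell^2R^2)$, which is at most $\ell^{-2}$ in magnitude. Wherever the Hessian of $W$ is small compared with the running cutoff, the flow is therefore

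$$\partial_\tau \tilde g=-2\,\widetilde{\rm Ric},\qquad \partial_\tau W=(\tilde\nabla^2+2)W ,\tag{2.1}$$

with $W$ in cutoff units. The first equation reads $\partial_\tau R^2=R^2(R^2)''-[(R^2)']^2$. Its solution is

$$R^2=\frac{R_0^2\,\ell_\tau^2}{\ell^2}+\frac{x^2}{\ell_\tau^2},\qquad \ell_\tau^2=\ell^2+2\tau ,\tag{2.2}$$

so the collar is nearly static for $\tau\ll\ell^2$.

In the second equation put $W=e^{2\tau-x}f(x,\tau)\cos y$. Then

$$\partial_\tau f=R^2\,(f''-2f').\tag{2.3}$$

A holomorphic tail is a constant $f$, and it solves (2.3) for any $R(x,\tau)$. By the maximum principle, a deviation of $f$ from a constant never exceeds its initial and boundary values. The linear region can thus transport a breaking of (2,2) supersymmetry but cannot amplify it.

### 2.2 Breaking the neck

The bosonic action is

$$S=\frac1{4\pi R_0^2}\int d^2\sigma\left[\frac{R_0^2}{R^2}\big((\partial x)^2+(\partial y)^2\big)+\mu^2\frac{R^2}{R_0^2}\,T^2\big(\beta^2\cos^2y+\sin^2y\big)\right].\tag{2.4}$$

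The loop-counting parameter at position $x$ is $R(x)^2$, which is small near the waist. We choose the origin of $\tau$ so that $\mu L=e^{2\tau}$.

The potential vanishes only at $x=0$ with $y=0$ or $\pi$. These are nondegenerate critical points of $W$, with masses $\mu$ and $\mu\beta'(0)$. Once the logarithms have been summed by (2.1), loops correct $W$ and its derivatives by relative amounts of order $R^2$. Such corrections neither remove the two vacua nor create others. Following [1], we call these vacua dust.

The height of the barrier follows from the usual BPS argument [15]. Let $X(\sigma)=(x,y)$ be a static configuration. Because $|\beta|\le1$, its energy density obeys

$$\frac1{4\pi}\left(\frac{|X'|^2}{R^2}+R^2|\partial W|^2\right)\ \ge\ \frac{|\partial W|\,|X'|}{2\pi}\ \ge\ M\left|\frac{dT}{d\sigma}\right|,\qquad M=\frac{\mu}{2\pi R_0^2}.\tag{2.5}$$

Gradient flow along $y=0$ saturates the bound. A string therefore needs energy $M$ to reach from the dust to the region $T\ll1$, and energy $2M$ to reach across the neck. A kink between the two dust vacua also costs $|\Delta W|/2\pi=2M$.

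We can apply the same inequality along Euclidean time, at each point of a circle of length $L$. It shows that tunneling from any one of these regions to another has action at least

$$ML=\frac{e^{2\tau}}{2\pi R_0^2}\tag{2.6}$$

to leading order. The low-energy states in the collar thus fall into four sectors: the two dust vacua, and the regions outside two walls at $x=\pm x_w$.

The walls sit where the Hessian of $W$ reaches the cutoff, that is, where $(R^2/R_0^2)\,e^{2\tau}T\sim1$. For both profiles this gives

$$x_w=2\tau+O(R_0\ell+\log\ell),\qquad k\equiv R(x_w)^2 .\tag{2.7}$$

Fix a small number $k_1$, independent of $\ell$, with $R_0^2\ll k_1\ll1$. The walls remain semiclassical until $k=k_1$, at $\tau\simeq\sqrt{k_1}\,\ell/2$. By then they are very nearly (2,2) supersymmetric, as we now check.

For profile A, the non-holomorphic region lies a distance $2\tau$ behind the wall. The fluctuations of $x$ accumulated over this RG time have variance at most $2k_1\tau$. The influence of that region on the wall is therefore bounded by $e^{2\tau}e^{-\tau/k_1}$, which is exponentially small in $\ell$. For profile B, (1.6) bounds the departure from holomorphy by $E/k_1$.

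We record both cases by setting $\delta=0$ for A and $\delta=E/k_1$ for B. In either case

$$\delta\ll\ell^{-4/3}.\tag{2.8}$$

The neck has now been cut, entirely at weak coupling. What remains is to follow the walls through $k\sim1$, where neither duality frame is weakly coupled.

### 2.3 The walls and their spectrum

Freeze $R^2$ at the value $k$. The right-hand wall then has Kähler metric $|dY|^2/k$ and superpotential $e^{-Y}$. This is $\mathcal N=2$ Liouville theory. Hori and Kapustin [7] showed that for every $k>0$ it is equivalent to the level $k$ supercoset $SL(2,\mathbb R)/U(1)$. The coset has $c=3+6/k$, and it describes a cigar of asymptotic radius $\sqrt k$. The RG acts on this fixed point by the translation $x_w\to x_w+2\tau$, which is the flat world-sheet form of its linear dilaton.

We need the stability of this fixed point under all perturbations preserving (1,1) supersymmetry and the GSO projection. The NS-NS states with momentum $n$ and winding $w$ have weights and R-charge [8]

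$$\Delta=\frac{j(1-j)+m^2}{k}+N,\qquad q=F+\frac{2m}k,\qquad m=\frac{kw+n}2 .\tag{2.9}$$

Here $N$ is the oscillator level and $F\equiv2N$ mod 2 is the fermion number. The right-movers are the same, with $n\to-n$. The normalizable states form a continuum with $j\in\frac12+i\mathbb R$, and discrete lowest-weight series with $\frac12<j<\frac{k+1}2$. The corresponding operators fall off as $e^{-2jx/k}$.

A spinless operator added to the superpotential evolves as $e^{-4(\Delta-1/2)\tau}$. On an antiperiodic circle, the GSO projection requires it to have $F+w$ odd. The collar conserves momentum, so we set $n=0$. Appendix B shows that the operators with $n\ne0$ are all irrelevant.

*Relevant operators.* With $n=0$ the charge $q=F+w$ is an odd integer. The $\mathcal N=2$ unitarity bound then gives $\Delta\ge|q|/2\ge\frac12$. No normalizable operator is relevant, at any level.

*Marginal operators.* Equality requires a chiral or antichiral primary with $|q|=1$. In the discrete series, chiral primaries have $m=j$ and $q=2j/k$. Antichiral primaries have $m=j-1$ and $q=2(j-1)/k-1$. The only solutions are $j=k/2$ and $j=1$, both normalizable just for $k>1$. They are the Liouville interaction and its conjugate, and they change the position and phase of the wall.

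*Gaps.* In the continuum, (2.9) gives

$$4\left(\Delta-\tfrac12\right)\ \ge\ \frac{(k-1)^2}{k}\quad(w\text{ odd}),\qquad 4\left(\Delta-\tfrac12\right)\ \ge\ \frac1k\quad(w\text{ even}).\tag{2.10}$$

On a compact range of $k$, only finitely many discrete levels lie below any given weight, and they vary continuously. Apart from the two marginal operators, the gap therefore closes only at $k=1$, in the winding continuum.

The operators that become soft there break (2,2) supersymmetry. To see this, recall that a (2,2) deformation is either an F-term or a D-term. The F-terms other than the marginal ones have $|q|\ge3$. A D-term $\int d^4\theta\,U$ is irrelevant by $2\Delta_U$, and $\Delta_U$ is bounded away from zero because the identity is not normalizable. The (2,2) sector thus has a uniform gap.

*Non-normalizable operators.* For $k<\frac12$, an operator that falls as $e^{-\gamma x}$ with $2\le\gamma<1/k$ is not normalizable. Setting $j=k\gamma/2$ in (2.9) gives

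$$\Delta=\tfrac14\gamma(2-k\gamma)+\tfrac14kw^2+N>\tfrac58$$

whenever $F+w$ is odd. These operators are irrelevant too.

The special role of $k=1$ is familiar from the black hole/string transition [16]. Here it marks the change from a front pulled along by its tail to one pushed by its interior, in the terminology of [17].

### 2.4 From walls to caps

Fix $k_2\gg1$, again independent of $\ell$. For $k_1\le k\le k_2$ we compare the true flow with a trial theory, consisting of the metric (2.2) and a superpotential proportional to $e^{2\tau}\,\mathrm{Re}\,e^{-Y}$.

For constant $R$ the trial theory would be an exact trajectory. By §2.1 it also solves the flow equations far ahead of the wall. At the wall we have

$$\partial_xR^2\simeq\frac{2\sqrt k}{\ell},\qquad \frac{dk}{d\tau}\simeq\frac{4\sqrt k}{\ell}.$$

The trial theory therefore fails by an operator of size $O(1/\ell)$ that preserves (2,2) supersymmetry. This operator falls off like the nonlinear part of the wall, as $e^{-2x}$ or $e^{-2x/k}$ up to powers, so it is covered by §2.3. The non-holomorphic part of the tail supplies a second source, of size $\delta$. By (2.3), that source is not amplified before the wall reaches it.

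We expand the difference between the true and trial theories in the operators of §2.3. The two marginal operators are absorbed into the position and phase of the wall. Let $a$ and $b$ be the sizes of the remaining parts that preserve and break (2,2) supersymmetry. Conformal perturbation theory gives

$$\begin{aligned}
\frac{da}{d\tau}&\le-\Gamma a+\frac C\ell+C(a+b)^2,\\[2pt]
\frac{db}{d\tau}&\le-\Gamma(k-1)^2\,b+C\delta+C\left(\frac1\ell+a+b\right)b ,
\end{aligned}\tag{2.11}$$

where $\Gamma$ and $C$ are positive constants depending only on $k_1$ and $k_2$. The second line has no source of order $1/\ell$, because (2,2) couplings cannot generate couplings that break (2,2). At $k=k_1$, the semiclassical analysis gives $a=O(1/\ell)$ and $b=O(\delta)$, up to exponentially small terms.

The damping of $b$ is weak only near $k=1$, where $k-1\simeq4(\tau-\ell/2)/\ell$. It is ineffective during an interval $\Delta\tau\sim\ell^{2/3}$, over which the source can accumulate. Dropping the last term in each line of (2.11), we obtain

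$$a=O(\ell^{-1}),\qquad b=O(\delta\,\ell^{2/3})\ll\ell^{-2/3},\tag{2.12}$$

where we used (2.8). These bounds justify the omission. The quadratic term in the first line is much smaller than $1/\ell$. The coefficient $\ell^{-1}+a+b$ in the second integrates to $o(1)$ across the interval, and outside the interval it is smaller than the damping.

The wall therefore tracks the coset through the strongly coupled range, with an error that vanishes as $\ell\to\infty$. It cannot stall, since the holomorphic superpotential is not renormalized and so $dx_w/d\tau=2$. It also sheds no further vacua, since $e^{-Y}$ has no critical point. This excludes a remnant.

At $k=k_2$ the coset is a weakly curved sigma model in the original frame,

$$ds^2=k\,(d\rho^2+\tanh^2\!\rho\;d\theta^2).\tag{2.13}$$

From here on the evolution is Ricci flow. That flow is covariant under rescaling, so perturbations of the cigar relax at a rate of order $1/k$. The level changes at the relative rate $k^{-1}dk/d\tau$. The ratio of the two rates is of order $\sqrt k/\ell$, so the tracking continues for as long as $k\ll\ell^2$. Together with (2.7), this establishes (1.2).

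There are two independent checks. First, each cap removes area $2\pi x_w=4\pi\tau$. This is what the Gauss–Bonnet law $dA/d\tau=-4\pi\chi$ requires when each cap raises $\chi$ by one, although we obtained it from the scaling of a superpotential. Second, the curvature at the tip is $2/k=\ell^2/2\tau^2$. This agrees with the inverse square decay proved by Topping and Yin for a contracting cusp [10].

### 2.5 The endpoint

Rescale the metric by $\ell^{-2}$ and set $t=\tau/\ell^2$. As $\ell\to\infty$, the hyperbolic metric on $\Sigma$ tends to the complete hyperbolic metric $g_0$ on $\Sigma'$ with its two marked points removed [18].

Ricci flow from $g_0$ is not unique. The cusps may persist. Alternatively, as Topping showed [9], there is a smooth flow $G(t)$ on the closed surface $\Sigma'$ which tends to $g_0$ away from the punctures as $t\to0$.

At small $t$ we have found the cusp metric truncated by a cigar. Appendix C shows that the flow from such data converges to $G(t)$. The winding tachyon thus selects the contracting solution, and the result does not depend on $R_0$ or on the profile.

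By the theorems of Hamilton and Chow [11], each component of $\Sigma'$ then approaches constant curvature, up to scale, within its conformal class. Its initial area is the hyperbolic area $2\pi(2h_a-2+n_a)\ell^2$. Integrating the Gauss–Bonnet law gives (1.3).

For example, take $h=2$. A nonseparating neck decays to one flat torus of area $4\pi\ell^2$. A separating neck decays to two flat tori, each of area $2\pi\ell^2$. In both cases the complex structures are those of $\Sigma'$. If the inherited spin structure on a torus is periodic, its endpoint is the supersymmetric type II compactification.

Several necks can be treated at once, because their caps do not interact before $\tau\sim\ell^2$. A component of genus zero may then appear, and it shrinks away at the time given by (1.3).

## 3. Spacetime Physics of the Transition

An RG flow is not by itself a process in time. We convert it into one by the construction of Tseytlin [12], which Hellerman and Swanson used for lightlike tachyons [13]. We give the argument in a form that does not assume a sigma model description, since there is none at $k\sim1$.

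Let $S_{\rm QFT}[g]$ be the theory of §2 on a world-sheet with metric $g$, with its cutoff defined using $g$. Introduce two fields $u,v$, a fiducial metric $\hat g$ and a constant $V>0$. Set $g=e^{2u/V}\hat g$ and

$$S=\frac1{4\pi}\int\!\sqrt{\hat g}\,\big(-2\,\partial u\cdot\partial v-Vv\,\hat R\big)+S_{\rm QFT}[g]+S_{\rm WZ}.\tag{3.1}$$

We add six free spatial directions and promote all fields to (1,1) superfields.

After integration by parts, the first term is $-\frac V{4\pi}\int\sqrt g\,v\,R[g]$. The first two terms therefore depend on $\hat g$ and $u$ only through $g$. They are invariant under $\hat g\to e^{2\omega}\hat g$, $u\to u-V\omega$.

Because $v$ appears linearly, $u$ has no self-contractions. The only Weyl anomaly is then the c-number $3+9-15=-3$, from the measures of $(u,v)$, the free directions and the ghosts. We cancel it by taking $S_{\rm WZ}$ to be the Liouville action for $u/V$. The result is a string background to all orders in $\alpha'$. The equation of motion of $v$ makes $g$ flat, with local length scale $e^{u/V}$, so that

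$$\tau=\frac u{2V}.\tag{3.2}$$

Where the sigma model is weakly curved, the solution takes the form

$$ds^2=-2\,du\,dv+\frac{\mathcal R}{4V^2}\,du^2+g_{ij}(\tau)\,dz^idz^j+d\vec x_\perp^{\,2},\qquad\Phi=\Phi_0-Vv ,\tag{3.3}$$

where $\mathcal R$ is the scalar curvature of $g_{ij}$. One can check the equations $R_{\mu\nu}+2\nabla_\mu\nabla_\nu\Phi=0$ directly. The $ij$ components are Ricci flow. The $ui$ components are the contracted Bianchi identity. The $uu$ component is $\partial_\tau\mathcal R=\nabla^2\mathcal R+2|{\rm Ric}|^2$, which follows from the flow.

We can now read off the history. The tachyon grows as $e^{u/V}$, and the neck breaks near $u=0$. After that, the tunneling exponent (2.6) grows as $e^{u/V}$. The caps pass through the string scale at $u\simeq V\ell$, and they spread into the bulk of the surface at $u\sim V\ell^2$.

The vector $\partial_v$ is covariantly constant, so $u$ is linear in the proper time of any freely falling observer. Each of these stages is thus reached in finite proper time. Communication through the neck is never strictly zero, but it dies off as a double exponential. The string coupling can be made arbitrarily small in any bounded region by lowering $\Phi_0$.

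## 4. Dust and Charges

The vacua of §2.2 account for the Witten index. In the dual frame they are a maximum and a minimum of $W$, so both are even forms in the sense of Morse theory [15]. The ground state of a wall is the generator of the cohomology of the cylinder relative to the region $W\ll0$, and this is a one-form. Dust and caps therefore have opposite gradings.

In the original frame each cap is a disc and contributes $+1$. Each dust vacuum then contributes $-1$, and

$$\chi(\Sigma)=\chi(\Sigma')-2 ,\tag{4.1}$$

as it should. For a nonseparating neck the numbers of ground states match as well. The surface loses two harmonic one-forms, and the dust supplies two odd ground states.

A chiral fermion parity reverses the sign of $W$. It is a symmetry only when combined with $y\to y+\pi$, and so it exchanges the two vacua. The GSO projection leaves a single vacuum, on which only the diagonal projection acts. This is one copy of the eight-dimensional type 0 string. The same conclusion was reached in [1] for the Coulomb vacua of the linear model. Here it follows in the physical world-sheet theory.

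Finally, consider a string wound on the cycle that runs through a decaying handle. It must cross the neck, so by (2.5) it carries world-sheet energy at least $2M$. In units of the world-sheet size this grows as $e^{u/V}$. Its winding number is conserved, but every state carrying that number becomes arbitrarily heavy. This is a world-sheet counterpart of the confinement proposed in [1].

## 5. Discussion

We have followed a thin antiperiodic neck from its linear instability to a smooth surface of different topology. The topology changes while the T-dual theory is semiclassical. The later passage through the string scale changes no topology, and it is governed by a stable family of exact conformal field theories. In this regime neither of the alternatives left open in [1] occurs. The final surface is determined together with its complex structure and area.

The derivation has definite limits. The winding mode is tachyonic for all $R_0<\sqrt2$, and we have treated only $R_0\ll1$. For $R_0$ of order one, the region that breaks (2,2) supersymmetry is strongly coupled, and §2.2 does not apply. We have also not treated profiles with much steeper tails than ours.

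The solution of §3 is classical and needs a null dilaton gradient. It describes a transition that sweeps through the remaining dimensions at the speed of light. A spatially homogeneous decay obeys second order equations in time and requires a separate analysis. So do string production at finite coupling and the further decay of the type 0 dust.

It would be interesting to extend the argument to short antiperiodic geodesics in higher dimensions. The analysis of the waist carries over, but the curvature of the transverse sphere breaks (2,2) supersymmetry at the wall. One would then need a sharper estimate than (2.12) at $k=1$.

## Appendix A. The lowest mode

Let $c=R_0\ell\gg1$. Profile B is the positive, even, decaying solution of

$$T''=\left(1-\frac E{R^2}\right)T .$$

Near $x=0$ this is a harmonic oscillator, which gives $E/R_0^2-1\simeq1/c$ and $\beta'(0)\simeq1/c$. The WKB approximation gives $-\log T\simeq\sqrt{x^2+c^2}-c$, which we used in (2.7).

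The function $T$ is concave where $R^2<E$ and convex beyond. Since it is positive and decays, it is decreasing for $x>0$, and so $\beta>0$. The equation for $T$ is equivalent to

$$(1-\beta)'=(1+\beta)(1-\beta)-\frac{E}{R^2}.$$

The solution bounded at infinity satisfies

$$1-\beta(x)=\int_x^\infty dx'\,\frac{E}{R(x')^2}\,\exp\left(-\int_x^{x'}(1+\beta)\right).$$

The right-hand side is positive. It is at most $E/R(x)^2$, because $R$ increases and $1+\beta>1$. This proves (1.6).

Under (2.1) the mode grows as $e^{(2-E)\tau}$. The slow change (2.2) of the collar corrects the local growth rate by $O(E\tau/\ell^2)$. For $\tau=O(\ell)$ this changes $\log T$ by $O(E)$, varying on the scale $|x|+c$. The bound $|1-\beta|=O(\delta)$ at the wall is unaffected.

## Appendix B. Operators with momentum

Take a normalizable spinless operator with $n\neq0$ and $F+w$ odd. We show that $\Delta>\frac12$.

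Suppose first that $w\ne0$. Zero spin requires $|N-\bar N|=|nw|\ge1$. Every normalizable representation has $j(1-j)>(1-k^2)/4$. Hence

$$2\Delta>\frac{1+n^2}{2k}+\frac{k(w^2-1)}2+N+\bar N>1 .$$

Now suppose that $w=0$. Then $N=\bar N\ge\frac12$, and the claim is immediate if $j(1-j)\ge0$. The remaining case is a discrete series with $j>1$, which requires $k>1$ and hence $j<k$.

One of $m,\bar m$ equals $-|n|/2$, so it lies $j+|n|/2$ units below the lowest weight. A single fermionic mode lowers the weight by one unit at level $\frac12$. Each further unit costs at least one level. Therefore $N\ge j+\frac12(|n|-1)\ge j$. Since $j(1-j)/k>1-j$, we find $\Delta>1$.

## Appendix C. Convergence to the contracting cusp flow

We use Topping's construction [9]. There is an increasing sequence of smooth conformal metrics $g_i\le g_0$ on $\Sigma'$. They agree with $g_0$ outside shrinking discs around the punctures, and their conformal factors on those discs tend to infinity. Their Ricci flows $g_i(t)$ increase to $G(t)$.

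In a cusp, $g_0=(ds^2+d\theta^2)/s^2$. At a small time $t_*$, the rescaled metric $g_*$ found in §2.4 is close to $g_0$ outside the caps. Near $s_*=1/2t_*$ it crosses over to the cigar

$$\frac{ds^2+d\theta^2}{s_*^2\,\big(1+e^{2(s-s_*)}\big)} .$$

Fix $\epsilon>0$ and $i$. For $t_*$ small enough and $\ell$ large enough, these forms give

$$(1-\epsilon)\,g_i\le g_*\le(1+\epsilon)\,g_0 .$$

The metric $g_*$ is smooth on the closed surface. Hence $g_*\le(1+2\epsilon)\,g_{i'}$ for all sufficiently large $i'$.

Two-dimensional Ricci flow preserves the ordering of conformal metrics, and it is covariant under rescaling. The flow $g(t)$ through $g_*$ therefore obeys

$$(1-\epsilon)\,g_i\!\left(\frac t{1-\epsilon}\right)\ \le\ g(t_*+t)\ \le\ (1+2\epsilon)\,G\!\left(\frac t{1+2\epsilon}\right).$$

Now take $\ell\to\infty$, then $t_*\to0$, and finally $i\to\infty$ and $\epsilon\to0$. This gives $g(t)\to G(t)$ for $t>0$.

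On compact intervals of $t>0$, the two-sided bound makes the flow equation uniformly parabolic, so the convergence is smooth. The unrescaled curvature is then $O(\ell^{-2})$, and $\alpha'$ corrections remain negligible.

## References

[1] A. Adams, X. Liu, J. McGreevy, A. Saltman and E. Silverstein, "Things fall apart: topology change from winding tachyons," hep-th/0502021.

[2] P. Aspinwall, B. Greene and D. Morrison, hep-th/9309097; E. Witten, hep-th/9301042; B. Greene, D. Morrison and A. Strominger, hep-th/9504145.

[3] G. Horowitz, hep-th/0506166; J. McGreevy and E. Silverstein, hep-th/0506130; G. Horowitz and E. Silverstein, hep-th/0601032.

[4] O. Bergman and S. Hirano, "Semi-localized instability of the Kaluza-Klein linear dilaton vacuum," hep-th/0510076.

[5] J. David, M. Gutperle, M. Headrick and S. Minwalla, "Closed string tachyon condensation on twisted circles," hep-th/0111212; T. Suyama, "CFT for closed string tachyon condensation," hep-th/0605032.

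[6] R. Dhormare, "Surgery and collapse in the infrared continuation of non-linear σ-model RG flows," arXiv:2612.36982.

[7] K. Hori and A. Kapustin, "Duality of the fermionic 2d black hole and N=2 Liouville theory as mirror symmetry," hep-th/0104202. The duality was conjectured by A. Giveon and D. Kutasov, hep-th/9909110, and in the bosonic case by V. Fateev, A. Zamolodchikov and Al. Zamolodchikov (unpublished).

[8] D. Israël, C. Kounnas, A. Pakman and J. Troost, hep-th/0403237; T. Eguchi and Y. Sugawara, hep-th/0403193.

[9] P. Topping, "Uniqueness and nonuniqueness for Ricci flow on surfaces: reverse cusp singularities," arXiv:1010.2795.

[10] P. Topping and H. Yin, "Rate of curvature decay for the contracting cusp Ricci flow," arXiv:1606.07877.

[11] R. Hamilton, Contemp. Math. **71** (1988) 237; B. Chow, J. Diff. Geom. **33** (1991) 325.

[12] A. Tseytlin, "String vacuum backgrounds with covariantly constant null Killing vector and 2d quantum gravity," hep-th/9209023.

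[13] S. Hellerman and I. Swanson, "Dimension-changing exact solutions of string theory," hep-th/0612051.

[14] T. Buscher, Phys. Lett. B **201** (1988) 466; M. Roček and E. Verlinde, hep-th/9110053.

[15] E. Witten and D. Olive, Phys. Lett. B **78** (1978) 97; E. Witten, J. Diff. Geom. **17** (1982) 661.

[16] J. Karczmarek, J. Maldacena and A. Strominger, hep-th/0411174; A. Giveon, D. Kutasov, E. Rabinovici and A. Sever, hep-th/0503121.

[17] W. van Saarloos, Phys. Rept. **386** (2003) 29.

[18] S. Wolpert, J. Diff. Geom. **31** (1990) 417.
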